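\documentclass[a4paper,12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\begin{document}
\title{A Short Way Beyond Shannon's Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G=(V,E)$ be a multigraph of maximum degree $\Delta\ge4$. Farnik, Kowalik and Soca{\l}a proved that $\Delta$ colors suffice for at least $\frac{\Delta}{\floor{3\Delta/2}-1}|E|$ of its edges, unless $G$ contains the three-vertex multigraph that attains Shannon's bound. We give a self-contained proof that takes about a page and uses only swaps of two colors along a path. It yields an algorithm that makes at most four swaps per edge and runs in $O(|E|(|V|+\Delta))$ time. The other two combinatorial theorems of these authors follow as well, one of them in a wider range.
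\end{abstract}

\section{Introduction}

All graphs in this paper are finite and may have parallel edges, but no loops. An edge coloring must give different colors to edges with a common endpoint. Shannon~\cite{Sh} showed that a graph of maximum degree $\Delta$ has an edge coloring with $\floor{3\Delta/2}$ colors. That many are needed for the \emph{Shannon triangle} $S_\Delta$, which has three vertices and edge multiplicities $\floor{\Delta/2}$, $\floor{\Delta/2}$ and $\lceil\Delta/2\rceil$. In the notation of~\cite{FKS} it is $\frac{\Delta}{2}K_3$ for even $\Delta$ and $\frac{\Delta-1}{2}K_3+e$ for odd $\Delta$.

Suppose that only $\Delta$ colors are available. Keeping the $\Delta$ largest classes of Shannon's coloring, we color at least a fraction $\Delta/\floor{3\Delta/2}$ of the edges. Kami\'nski and Kowalik~\cite{KK} raised this fraction to $\frac79$ for connected graphs with $\Delta=3$ other than $S_3$. Farnik, Kowalik and Soca{\l}a~\cite{FKS} then showed that $S_\Delta$ is the only obstacle to an improvement for every larger $\Delta$. Our aim is a simple proof of their result.

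\subsection{The Combinatorial Results}

The main theorem is the following.

\begin{theorem}[\cite{FKS}]\label{thm:main}
If $G=(V,E)$ has maximum degree $\Delta\ge4$ and no subgraph isomorphic to $S_\Delta$, then at least $\frac{\Delta}{\floor{3\Delta/2}-1}|E|$ edges of $G$ can be colored with $\Delta$ colors, in polynomial time.
\end{theorem}

The next theorem appears in~\cite{FKS} for $t\ge(\frac12\sqrt{22}-1)\Delta\approx1.345\Delta$. Our proof covers a wider range of $t$.

\begin{theorem}\label{thm:t}
Let $G=(V,E)$ have maximum degree $\Delta\ge1$, and let $t$ be an integer with $(5\Delta-1)/4\le t\le\floor{3\Delta/2}$. If no three vertices span more than $t$ edges, then at least $\frac{\Delta}{t}|E|$ edges of $G$ can be colored with $\Delta$ colors, in polynomial time.
\end{theorem}

For even $\Delta$ the lower limit on $t$ cannot be reduced. In the $5$-cycle with all multiplicities $\Delta/2$, three vertices span at most $\Delta$ edges, yet $\Delta$ matchings cover at most $\frac45$ of the edges.

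For connected graphs it is enough to exclude $S_\Delta$ itself.

\begin{theorem}[\cite{FKS}; \cite{KK} for $\Delta=3$]\label{thm:conn}
Let $G=(V,E)$ be a connected graph of maximum degree $\Delta\ge3$, different from $S_\Delta$. In polynomial time one can color with $\Delta$ colors at least $\frac{2\Delta}{3\Delta-2}|E|$ edges if $\Delta$ is even, and at least $\frac{2\Delta+1}{3\Delta}|E|$ edges if $\Delta$ is odd.
\end{theorem}

Theorem~\ref{thm:conn} and a general reduction from~\cite{KK} are what~\cite{FKS} uses to approximate the {\sc Maximum $k$-Edge-Colorable Subgraph} problem. That application carries over unchanged, and we do not repeat it.

\subsection{Earlier Proofs}

The proof in~\cite{FKS} maximizes a lexicographic potential over partial $\Delta$-colorings. It moves components of uncolored edges, distributes charge among them in a case analysis, and collapses dense triples of vertices. Its running time is polynomial for each fixed $\Delta$.

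A shorter route is to color \emph{all} the edges with $t$ colors and keep the $\Delta$ largest classes. Vizing~\cite{Vi} proved that $\floor{3\Delta/2}-1$ colors suffice for the graphs of Theorem~\ref{thm:main}. More generally, the following is known from the work of Goldberg~\cite{Go73} and Andersen~\cite{An}; see Hochbaum, Nishizeki and Shmoys~\cite{HNS} for algorithms.

\begin{theorem}\label{thm:color}
Let $G$ have maximum degree $\Delta\ge1$, and let $t\ge(5\Delta-1)/4$ be an integer. If no three vertices span more than $t$ edges, then $G$ has an edge coloring with $t$ colors. It can be found in $O(|E|(|V|+t))$ time.
\end{theorem}

Quoting this theorem would only move the difficulty elsewhere, so we prove it from scratch. This proof is our contribution.

The standard proof of such bounds has two stages (see the book~\cite{SSTF} or the summary in~\cite{AM}). One first grows a maximal Tashkinov tree from an uncolored edge and shows that no color is free at two of its vertices. One then deals with the \emph{defective} colors, those on several edges leaving the tree, by following an alternating path out of the tree and proving the same property for a larger set. We need neither the tree nor the second stage.

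\subsection{Preliminaries}

We ignore isolated vertices. A \emph{partial $t$-coloring} $\pi$ is an edge coloring of a subgraph with colors from $\{1,\dots,t\}$. A color is \emph{free} at a vertex if no edge at that vertex has it. To \emph{extend} $\pi$ to an uncolored edge $e$ is to find a partial $t$-coloring whose colored edges are $e$ and those of $\pi$. The old edges may change their colors.

For distinct colors $a,b$, an \emph{$ab$-chain} is a component of the spanning subgraph formed by the edges colored $a$ or $b$. It is an even cycle or a path, possibly with one vertex. To \emph{swap} a chain is to exchange $a$ and $b$ on it. This keeps the coloring proper and changes the free colors only at the ends of a path. If $a$ is free at $v$, then the $ab$-chain of $v$ is a path with end $v$, and after swapping it $b$ is free at $v$.

\begin{observation}\label{obs:path}
Let $xy$ be uncolored, with $a$ free at $x$ and $b$ free at $y$. Either $\pi$ can be extended to $xy$ with at most one swap, or $a\ne b$ and the $ab$-chain of $x$ is a path of even length from $x$ to $y$.
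\end{observation}

\begin{proof}
If $a=b$, use this color. If the $ab$-chain of $x$ avoids $y$, swap it and color $xy$ with $b$. Otherwise $y$ is its other end, so it begins with color $b$ and ends with color $a$.
\end{proof}

\subsection{Our Approach and Organization of the Paper}

By Observation~\ref{obs:path}, the only obstacle to coloring an edge is an odd cycle. Section~\ref{sec:extend} treats the two possibilities. If the cycle has at least five vertices, two of them share a free color, and a few swaps make such a pair adjacent. If it is a triangle, one swap takes us out of that case. Both steps work because a path has only two ends.

The first step is not new. It is Goldberg's odd cycle argument~\cite{Go84}, also found in~\cite{HNS}, and the way a free color is moved along a path is used in~\cite{SS,AM}. The simplification lies in the second step, Lemma~\ref{lem:triangle}. It is related to the swaps along ``exit paths'' in the theory of Tashkinov trees (see~\cite{CHYZ}), but it needs no preliminary analysis of the triangle. We have not seen it in this form, although we could not compare it with the original texts of~\cite{Vi,Go73,An,HNS}.

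Section~\ref{sec:proof} completes the proofs of Theorems~\ref{thm:main}, \ref{thm:t} and~\ref{thm:color}. Section~\ref{sec:conn} is needed only for Theorem~\ref{thm:conn}.

\section{Extending a partial coloring}\label{sec:extend}

In this section $G$ has maximum degree $\Delta$, the integer $t$ satisfies $4t\ge5\Delta-1$, and $\pi$ is a partial $t$-coloring with an uncolored edge $xy$. Since $t\ge\Delta$, both $x$ and $y$ have free colors.

\begin{lemma}\label{lem:long}
Let $a$ be free at $x$ and $b$ free at $y$. Then $\pi$ can be extended to $xy$, unless for some vertex $z$ there are an edge $xz$ colored $b$ and an edge $zy$ colored $a$.
\end{lemma}

\begin{proof}
Suppose there is no such $z$. By Observation~\ref{obs:path} we may assume that the $ab$-chain of $x$ is a path $v_1v_2\dots v_\ell$ from $x$ to $y$ with $\ell\ge5$. Together with $xy$ it forms a cycle $C$.

Call the $t-2$ colors other than $a$ and $b$ \emph{spare}. A vertex of $C$ meets at most $\Delta-2$ edges outside $C$, so at least $t-\Delta$ spare colors are free at it. We have $5(t-\Delta)>t-2\ge0$. Hence every vertex of $C$ has a free spare color, and some spare color $c$ is free at two vertices $v_i,v_j$ with $i<j\le5$.

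If $j>i+1$, take a spare color $d$ free at $v_{i+1}$ and, unless $d=c$, swap the $cd$-chain of $v_{i+1}$. Now $c$ is free at $v_{i+1}$. The chain has at most one other end, so $c$ is still free at $v_i$ or at $v_j$. Thus $c$ is free at a closer pair of vertices, and no edge colored $a$ or $b$ has changed.

After at most three such steps, $c$ is free at both ends of an edge of $C$. Give that edge color $c$, and color the rest of $C$, which is a path, alternately with $a$ and $b$. The result is proper, since no edge outside $C$ colored $a$ or $b$ meets $C$.
\end{proof}

\begin{lemma}\label{lem:triangle}
If no three vertices span more than $t$ edges, then $\pi$ can be extended to $xy$.
\end{lemma}

\begin{proof}
Choose $a$ free at $x$ and $b$ free at $y$. By Lemma~\ref{lem:long} we may assume that there are edges $xz$ and $zy$ colored $b$ and $a$. Uncolor them. Now the triangle on $T=\{x,y,z\}$ has three uncolored sides, and $a$ and $b$ are free at all its vertices, so $x,y,z$ play symmetric roles. At most $t-3$ colored edges have both ends in $T$. Hence some color $c\notin\{a,b\}$ appears on none of them.

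Each vertex of $T$ is an end of its $ac$-chain. Three vertices cannot be split into pairs, so one of these chains contains exactly one vertex of $T$. By symmetry let it be $x$, and swap this chain. Now $c$ is free at $x$, color $a$ is still free at $y$ and $z$, and $c$ still appears on no edge inside $T$.

Color the side $xz$ with $b$ and the side $zy$ with $a$. Only the side $xy$ remains uncolored, with $c$ free at $x$ and $b$ free at $y$. The edge colored $b$ at $x$ leads to $z$, and no edge $zy$ has color $c$. So Lemma~\ref{lem:long}, applied with $c$ in place of $a$, extends the coloring to the last side.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{algorithm}\label{alg}
The input is a graph $G$ and an integer $t$ as in Theorem~\ref{thm:color}.
\begin{enumerate}
\item\label{step:color} Starting from the empty partial $t$-coloring, extend it to each edge in turn by Lemma~\ref{lem:triangle}.
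\item Return the $\Delta$ largest color classes.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorems~\ref{thm:color} and~\ref{thm:t}]
Step~\ref{step:color} colors all the edges with $t$ colors, so the $\Delta$ largest classes contain at least $\frac{\Delta}{t}|E|$ edges.

For the running time, store for every vertex and color the edge of that color at that vertex, if any. A chain can then be traced or swapped in $O(|V|)$ time, and each choice of a color takes $O(t)$ time. One extension traces a constant number of chains, swaps at most four, and recolors at most a triangle and one more cycle. The total is $O(|E|(|V|+t))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $t=\floor{3\Delta/2}-1$. Then $4t$ equals $6\Delta-4$ for even $\Delta$ and $6\Delta-6$ for odd $\Delta$. As $\Delta\ge4$, in both cases $4t\ge5\Delta-1$.

Suppose that three vertices span at least $\floor{3\Delta/2}$ edges. Each of them meets at most $\Delta$ of these edges, so the other two are joined by at least $\floor{\Delta/2}$ edges. For odd $\Delta$ the total exceeds $3\floor{\Delta/2}$, so some pair has one edge more. Thus $G$ contains $S_\Delta$, a contradiction. Hence Theorem~\ref{thm:t} applies, and the time is $O(|E|(|V|+\Delta))$.
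\end{proof}

\section{Connected graphs}\label{sec:conn}

For $\Delta\ge4$ we deduce Theorem~\ref{thm:conn} by the reduction used in~\cite{FKS}. For $\Delta=3$ that paper cites~\cite{KK}. To be self-contained we prove this case too, by combining two known ideas: contracting triangles, and the disjointness of the odd cycles through uncolored edges (see Fouquet and Vanherpe~\cite{FV}).

\begin{lemma}\label{lem:cubic}
Let $G\ne S_3$ be connected, with all degrees at most $3$. In polynomial time one can find a partial $3$-coloring with at most $\frac29|E|$ uncolored edges.
\end{lemma}

\begin{proof}
We use induction on $|V|$. Suppose that the vertices of some triangle span exactly three edges, and contract it to a vertex, obtaining $G'$. Every partial $3$-coloring of $G'$ extends to the three sides. Indeed, the colored edges leaving the triangle have distinct colors; put each of these on the opposite side, and the remaining colors on the remaining sides. We are done by induction, unless $G'=S_3$, in which case we color six of the seven edges of $G$.

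So we may assume that every triangle spans a copy of $S_3$. As $G$ is connected and $G\ne S_3$, an edge leaves this copy, and its degrees sum to $9$. Therefore the degrees on every odd cycle of $G$ sum to at least $9$.

Take a partial $3$-coloring with as many colored edges as possible. By Observation~\ref{obs:path}, each uncolored edge $e$ forms an odd cycle $C_e$ with a two-colored chain. It suffices to show that these cycles are vertex-disjoint, since then there are at most $2|E|/9$ of them.

First, two uncolored edges $xy$ and $xy'$ cannot meet. Otherwise $x$ has two free colors, one of which we call $a$, and the third color $b$ is the only free color at $y$ and at $y'$. In particular $y\ne y'$. By Observation~\ref{obs:path} the $ab$-chain of $x$ ends at both $y$ and $y'$, which is impossible.

Next, we can shift the uncolored edge around $C_e$ by giving it the color of the next edge and uncoloring that edge. Suppose that $C_e$ meets $C_f$, where $e\ne f$. Shift around $C_e$ until the uncolored edge $g$ first has an end $w$ on $C_f$. No edge that received a color meets $C_f$. Also $g$ is not on $C_f$, because it either equals $e$ or has an end outside $C_f$. So we can still shift around $C_f$ until its uncolored edge reaches $w$. Now two uncolored edges meet and the number of colored edges is unchanged, a contradiction.

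Each contradiction above shows how to color one more edge in polynomial time. Starting from the empty coloring, we therefore reach disjoint cycles after at most $|E|$ improvements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
The case $\Delta=3$ is Lemma~\ref{lem:cubic}. For even $\Delta$ the graph $S_\Delta$ is $\Delta$-regular, so $G$ does not contain it and Theorem~\ref{thm:main} gives the claim.

Let $\Delta\ge5$ be odd. The degrees of $S_\Delta$ sum to $3\Delta-1$, so exactly one edge leaves each copy of $S_\Delta$ in $G$. Since $S_\Delta$ is $2$-edge-connected, the copies are vertex-disjoint. Whatever color the leaving edge has, we can color $\Delta$ edges of the copy: put that color on an edge not adjacent to the leaving edge, and the other colors on any $\Delta-1$ further edges. If a leaving edge joins two copies, then $G$ consists of these copies and this edge, and we color $2\Delta+1$ of its $3\Delta$ edges.

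Otherwise delete the vertices of all copies, obtaining $G'$. As in the proof of Theorem~\ref{thm:main}, no three vertices of $G'$ span more than $t=(3\Delta-3)/2$ edges, and $4t\ge5\Delta-1$. Color $G'$ by Theorem~\ref{thm:color} and keep the $\Delta$ largest classes, which hold at least a fraction $\frac{2\Delta}{3\Delta-3}$ of its edges. Then, for each copy in turn, give the leaving edge a color free at its end in $G'$, and color $\Delta$ edges of the copy. This colors $\Delta+1$ out of $(3\Delta+1)/2$ edges. Both $\frac{2\Delta}{3\Delta-3}$ and $\frac{2\Delta+2}{3\Delta+1}$ exceed $\frac{2\Delta+1}{3\Delta}$, and all the steps take polynomial time.
\end{proof}

\end{document}
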